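\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, mathtools, microtype, hyperref}
\usepackage[noabbrev, capitalize]{cleveref}

\title{Bounds on autocorrelations of balanced Boolean functions\\ in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\operatorname{E}}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every odd $n \ge 29$, some balanced Boolean function in $n$ variables has all its nontrivial autocorrelations smaller than $2^{(n+1)/2}$ in absolute value. Zhang and Zheng conjectured in 1995 that no such function exists, and counterexamples were known in four odd dimensions. We also show that the conjectured bound has the wrong order of magnitude: there is a constant $c>0$ such that $2^{n/2-n^c}$ is attainable for all large odd $n$, even by functions that are resilient of any fixed order. In the other direction, for infinitely many odd $n$, every balanced function has a nontrivial autocorrelation larger than $n/22$ in absolute value.
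\end{abstract}

\section{Introduction} \label{sec:intro}

A Boolean function used in a cipher should be balanced, and it should be almost uncorrelated with each of its translates. These two requirements compete, and it is a basic problem to decide how well they can be met together; see \cite{C21} for background. We regard a \emph{Boolean function} in $n$ variables as a map $f\colon \F_2^n \to \{\pm1\}$. For any $f \colon \F_2^n \to \R$, the \emph{Walsh transform} and the \emph{autocorrelation} are
\[
    W_f(u) = \sum_x f(x)(-1)^{u\cdot x} \quad\text{and}\quad \Delta_f(a) = \sum_x f(x)f(x+a),
\]
and the \emph{absolute indicator} is $\Delta(f) = \max_{a \ne 0}\abs{\Delta_f(a)}$. A Boolean function is \emph{balanced} if $W_f(0)=0$. More generally, it is \emph{$t$-resilient} if $W_f(u)=0$ whenever $u$ has Hamming weight at most $t$.

The Boolean functions with $\Delta(f)=0$ are the bent functions of Rothaus \cite{R76}. They exist only in even dimension, and they are never balanced. For a random function, $\Delta(f)$ has order $\sqrt{n}\,2^{n/2}$ \cite{CR18}. Zhang and Zheng \cite{ZZ95}, who introduced the absolute indicator, conjectured that every balanced function in an odd number $n$ of variables satisfies
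\begin{equation} \label{eq:zz}
    \Delta(f) \ge 2^{(n+1)/2}.
\end{equation}

Counterexamples were found with the help of computers, by Maitra and Sarkar \cite{MS02} for $n=15$, by Gangopadhyay, Keskar, and Maitra \cite{GKM06} for $n=21$, and by Kavut, Maitra, and Y\"ucel \cite{KMY07} for $n \in \{9,11\}$. For all large even $n$, Tang and Maitra \cite{TM18} and Kavut, Maitra, and Tang \cite{KMT19} constructed balanced functions with $\Delta(f)<2^{n/2}$. As far as we know, it has remained open whether \eqref{eq:zz} holds for all large odd $n$, or even whether it holds up to a constant factor. The usual way to add variables, a direct sum with a bent function, does not help: $2k$ new variables multiply $\Delta(f)$ by $4^k$, and the right side of \eqref{eq:zz} only by $2^k$.

We answer both questions in the negative. Our first result gives an explicit range.

\begin{theorem} \label{thm:explicit}
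    For every odd $n \ge 29$, there is a balanced Boolean function $f$ in $n$ variables with $\Delta(f) < 2^{(n+1)/2}$.
\end{theorem}

Our main result shows that \eqref{eq:zz} fails by a factor larger than any power of $n$. Its proof does not use the earlier counterexamples.

\begin{theorem} \label{thm:main}
    There is an absolute constant $c>0$ with the following property. For every integer $t \ge 0$ and every odd $n$ that is sufficiently large in terms of $t$, there is a $t$-resilient Boolean function $f$ in $n$ variables with
    \[
        \Delta(f) \le 2^{n/2-n^c} \quad\text{and}\quad \max_u \abs{W_f(u)} \le \bigl(1+2^{-n^c}\bigr)2^{n/2}.
    \]
\end{theorem}

\begin{remark}
    By Parseval's identity, $\max_u\abs{W_f(u)} \ge 2^{n/2}$ for every Boolean function. The functions in \cref{thm:main} therefore have asymptotically optimal nonlinearity as well.
\end{remark}

In the other direction, Son, Lim, Chee, and Sung \cite{SLCS98} showed that $\Delta(f) \ge 8$ for every balanced function in at least three variables. We show that the minimum is unbounded in odd dimension.

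\begin{theorem} \label{thm:lower}
    For infinitely many odd $n$, every balanced Boolean function $f$ in $n$ variables satisfies $\Delta(f) > n/22$.
\end{theorem}

The proof of \cref{thm:main} rests on functions that are very nearly bent. Write $\hat f = 2^{-n/2}W_f$, so that $f \mapsto \hat f$ is an orthogonal involution. Schmidt \cite{S19} proved a conjecture of Patterson and Wiedemann \cite{PW83} by finding Boolean functions $g$ in odd dimension with $\max_u\abs{\hat g(u)} = 1+o(1)$. We need the error to decay faster than every power of $n$, and we obtain such a rate by a different construction.

\begin{theorem} \label{thm:flat}
    There is a constant $\gamma \in (0,1/2)$ such that for every sufficiently large odd $n$, some Boolean function $g$ in $n$ variables satisfies $\bigl|\abs{\hat g(u)}-1\bigr| \le 2^{-n^\gamma}$ for all $u$.
\end{theorem}

\Cref{sec:explicit} contains the proof of \cref{thm:explicit}. In \cref{sec:circuits} we show that Walsh spectra can imitate the outputs of shallow quantum circuits, and in \cref{sec:flat} we deduce \cref{thm:flat}. \Cref{thm:main,thm:lower} are proved in \cref{sec:main,sec:lower}, and \cref{sec:remarks} discusses what remains open.

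\section{\texorpdfstring{Upper bound when $n$ is at least $29$}{Upper bound when n is at least 29}} \label{sec:explicit}

The next lemma adds variables without changing the ratio $\Delta(f)/2^{n/2}$. It is modeled on the partial spread construction of Dillon \cite{D74}.

\begin{lemma} \label{lem:spread}
    Let $h$ be a Boolean function in $m$ variables, and let $k \ge m+1$. Then there is a Boolean function $f$ in $m+2k$ variables with $W_f(0) = 2^kW_h(0)$ and $\Delta(f) = 2^k\Delta(h)$.
\end{lemma}

\begin{proof}
    Set $q=2^k$, identify $\F_2^{2k}$ with $\F_q^2$, and let $L_0,\dots,L_q$ be the lines through the origin. Since $2^{m+1}$ divides $q$, we may choose pairs $(\sigma_i,v_i)$, for $1 \le i \le q$, that take each value in $\{\pm1\}\times\F_2^m$ equally often. Set $(\sigma_0,v_0)=(1,0)$, and define
    \[
        h_i(z) = \sigma_i(-1)^{v_i\cdot z}h(z) \quad\text{and}\quad f(z,y) = \sum_{i=0}^q h_i(z)1_{L_i}(y).
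    \]
    Every $y \ne 0$ lies on exactly one line, and $f(z,0)=\sum_i h_i(z)=h(z)$. Thus $f$ is Boolean, and $W_f(0)=qW_h(0)$.

    The set $L_i\cap(L_j+a)$ has size $1$ if $i \ne j$, and size $q1_{L_i}(a)$ if $i=j$. Using $\sum_ih_i=h$ again, we obtain
    \[
        \Delta_f(b,a) = \sum_{i,j}\abs{L_i\cap(L_j+a)}\sum_z h_i(z)h_j(z+b)
        = \Delta_h(b)\Bigl(1+\sum_{i=0}^q \bigl(q1_{L_i}(a)-1\bigr)(-1)^{v_i\cdot b}\Bigr).
    \]
    If $b=0$ and $a\ne0$, the last factor is $1+q-(q+1)=0$. If $b \ne 0$, then $\sum_i(-1)^{v_i\cdot b}=1$, so the last factor is $q\sum_{i\colon a\in L_i}(-1)^{v_i\cdot b}$. This equals $\pm q$ whether or not $a=0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:explicit}]
    By \cite{KMY07}, there is a balanced Boolean function $h$ in $9$ variables with $\Delta(h)<32$. Write $n=9+2k$ with $k\ge10$. \Cref{lem:spread} gives a balanced $f$ with $\Delta(f)<2^{k+5}=2^{(n+1)/2}$.
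\end{proof}

\section{Walsh spectra from shallow circuits} \label{sec:circuits}

We use two kinds of orthogonal operators on functions $\psi\colon\F_2^m\to\R$. The \emph{Hadamard gate} on coordinate $i$ is
\[
    (H_i\psi)(x) = \frac1{\sqrt2}\sum_{y\in\F_2}(-1)^{x_iy}\psi(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_m).
\]
The \emph{sign gate} on a set $I$ of one, two, or three coordinates multiplies $\psi(x)$ by $(-1)^{\prod_{i\in I}x_i}$. Every gate is an involution. A \emph{layer} is a product of gates on pairwise disjoint sets of coordinates, and a \emph{circuit} of width $m$ and depth $\ell$ is a product of $\ell$ layers. We write $\one$ for the constant function $1$.

\begin{proposition} \label{prop:simulation}
    Let $C$ be a circuit of width $m$ and depth $\ell$ that contains an odd number of Hadamard gates. Then there are an odd $n \le 7m\cdot6^\ell$ and a Boolean function $g$ in $n$ variables such that every value of $\abs{\hat g}$ is a value of $\abs{C\one}$.
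\end{proposition}

The proof borrows ideas from quantum computation, although it assumes no result from that subject. Hadamard gates are treated as in gate teleportation \cite{GC99,ZLC00}. Correcting the resulting errors by gadgets whose size grows exponentially with the depth is an idea of Speelman \cite{S16}, who used it for non-local computation. Our task is to carry this out with a single $\pm1$-valued function and a single Walsh transform.

For $f\colon\F_2^k\times\F_2^m\to\{\pm1\}$, define the partial transform
\[
    \Phi_f(w,x) = 2^{-k/2}\sum_{z\in\F_2^k}f(z,x)(-1)^{w\cdot z}.
\]
The first lemma is the substitution behind the indirect sum of Boolean functions \cite{C21}.

\begin{lemma} \label{lem:affine}
    Let $P\colon\F_2^k\times\F_2^m\to\F_2$ be affine in its first argument. For every $f \colon \F_2^k\times\F_2^m\to\{\pm1\}$, there is a Boolean function $f'$ on the same domain with $\Phi_{f'}=(-1)^P\Phi_f$.
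\end{lemma}

\begin{proof}
    Write $P(w,x)=P_0(x)+w\cdot F(x)$, and take $f'(z,x)=(-1)^{P_0(x)}f(z+F(x),x)$.
\end{proof}

We also need signs that depend nonlinearly on $w$. A \emph{branching program} is an acyclic directed multigraph with two distinguished vertices, the source and the sink, whose edges are labeled by affine functions of $w$ over $\F_2$. It computes the sum, over all paths from the source to the sink, of the product of the labels along the path. We say that a function has \emph{size at most $s$} if some program with at most $s$ vertices computes it.

Affine functions have size at most $2$. Edges entering the source or leaving the sink can be deleted, after which programs can be joined in parallel or in series. Hence the sum and the product of functions of sizes at most $s$ and $s'$ have size at most $s+s'$.

\begin{lemma} \label{lem:control}
    Let $A\colon\F_2^k\to\F_2$ have size at most $s$, and let $i \ne j$. For every $f\colon\F_2^k\times\F_2^m\to\{\pm1\}$, there is $f'\colon\F_2^{k+2s}\times\F_2^m\to\{\pm1\}$ such that
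    \[
        \Phi_{f'}\bigl((w,\xi,\zeta),x\bigr) = (-1)^{A(w)x_ix_j+\beta x_i+\beta'x_j+\beta''}\,\Phi_f(w,x)
    \]
    for all $\xi,\zeta\in\F_2^s$. Here $\beta,\beta',\beta''$ depend only on $(w,\xi,\zeta)$, and $\beta,\beta'$ have size at most $s+1$.
\end{lemma}

\begin{proof}
    Take a program for $A$ with vertices $1,\dots,s$, source $1$, and sink $s$. Let $M=M(w)$ be the matrix whose $(v,u)$ entry is the sum of the labels of the edges from $u$ to $v$. Since $M$ is nilpotent, the matrix $G=(I+M)^{-1}=\sum_{r\ge0}M^r$ exists over $\F_2$. Its entries are sums over paths, and in particular $G_{s1}=A(w)$.

    Append new variables $p,q\in\F_2^s$ to the second argument of $f$, and let $f$ be independent of them. The function
    \[
        P = p\cdot\bigl((I+M(w))q+x_ie_1\bigr)+q_sx_j
    \]
    is affine in $w$. By \cref{lem:affine}, some Boolean function $f'$ has transform $(-1)^P\Phi_f(w,x)$ in the variable $z$. Now move $p$ and $q$ to the first argument of $f'$, with dual variables $\xi$ and $\zeta$. Then $\Phi_{f'}$ is the product of $\Phi_f(w,x)$ and
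    \[
        2^{-s}\sum_{p,q}(-1)^{P+\xi\cdot p+\zeta\cdot q}.
    \]
    The sum over $p$ vanishes unless $q=G(x_ie_1+\xi)$. The displayed expression is therefore a sign, with exponent
    \[
        q_sx_j+\zeta\cdot q = A(w)x_ix_j+(\zeta\cdot Ge_1)x_i+(G\xi)_sx_j+\zeta\cdot G\xi.
    \]
    To compute $\beta=\zeta\cdot Ge_1$, add to the program a new sink, with an edge labeled $\zeta_v$ from each old vertex $v$. To compute $\beta'=(G\xi)_s$, add instead a new source, with an edge labeled $\xi_v$ to each old vertex $v$.
\end{proof}

\begin{proof}[Proof of \cref{prop:simulation}]
    Say that $f\colon\F_2^k\times\F_2^m\to\{\pm1\}$ \emph{represents} $\psi\colon\F_2^m\to\R$ \emph{with cost $s$} if
    \begin{equation} \label{eq:represent}
        \Phi_f(w,x) = \sigma(w)(-1)^{b(w)\cdot x}\psi\bigl(x+a(w)\bigr),
    \end{equation}
    where $\sigma$ takes values in $\{\pm1\}$, and every coordinate of $a,b\colon\F_2^k\to\F_2^m$ has size at most $s$. We place no restriction on $\sigma$. The function $\one$ represents itself with $k=0$ and cost $2$. Given \eqref{eq:represent} with $s\ge2$, we describe how to apply one gate to $\psi$.

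    For the Hadamard gate $H_1$, set
    \[
        f'\bigl((z,y),x\bigr) = (-1)^{yx_1}f\bigl(z,(y,x_2,\dots,x_m)\bigr).
    \]
    Let $\omega$ be dual to $y$, and let a star denote the restriction of a vector to coordinates $2,\dots,m$. Then
    \begin{align*}
        \Phi_{f'}\bigl((w,\omega),x\bigr)
        &= \sigma(-1)^{b^*\cdot x^*}\frac1{\sqrt2}\sum_y(-1)^{y(x_1+\omega+b_1)}\psi(y+a_1,x^*+a^*)\\
        &= \sigma(-1)^{b^*\cdot x^*+a_1(x_1+\omega+b_1)}(H_1\psi)(x_1+\omega+b_1,x^*+a^*).
    \end{align*}
    So $f'$ represents $H_1\psi$, with $(a_1,b_1)$ replaced by $(b_1+\omega,a_1)$ and with $k$ increased by $1$. The other Hadamard gates are treated in the same way.

    For the sign gate on $I$, the function $\psi(x+a)$ must be multiplied by $(-1)^{\prod_{i\in I}(x_i+a_i)}$. Expand the exponent as a polynomial in $x$. Its leading term is obtained by multiplying $f$ by $(-1)^{\prod_{i\in I}x_i}$. Any other terms of degree at most $1$ are absorbed into $b$ and $\sigma$. This finishes the case $\abs I\le2$, with coordinates of size at most $2s$.

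    If $I=\{i,j,l\}$, the terms $a_lx_ix_j$, $a_jx_ix_l$, and $a_ix_jx_l$ remain. Three applications of \cref{lem:control} supply them and increase $k$ by $6s$. The new value of $b_i$ is the sum of $b_i$, $a_ja_l$, and two functions of size at most $s+1$. Its size is thus at most $5s+2\le6s$, and the same holds for $b_j$ and $b_l$.

    Each step reads and changes $a_i,b_i$ only for the coordinates $i$ of the gate. A whole layer therefore raises the cost from $s$ to at most $6s$, and increases $k$ by at most $2ms$. The parity of $k$ changes exactly at the Hadamard gates.

    Apply this to $C$ followed by the layer $H_1\cdots H_m$. We obtain a function $g$ that represents $\psi=\widehat{C\one}$, with
    \[
        k\equiv m+1 \pmod 2 \quad\text{and}\quad k\le\sum_{r=0}^{\ell}4m\cdot6^r\le m\cdot6^{\ell+1}.
    \]
    Hence $n=k+m$ is odd and at most $7m\cdot6^\ell$. Transforming \eqref{eq:represent} in $x$ gives $\abs{\hat g(w,u)}=\abs{(C\one)(u+b(w))}$.
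\end{proof}

\section{Nearly bent functions in odd dimension} \label{sec:flat}

In view of \cref{prop:simulation}, we look for a shallow circuit that has an odd number of Hadamard gates and almost preserves $\one$ up to sign. We identify $y\in\F_2^d$ with the integer having these binary digits, and we write $[\,\cdot\,]\in\F_2$ for the truth value of a statement. The next lemma is a standard application of reversible computation \cite{B73}.

\begin{lemma} \label{lem:threshold}
    Let $d\ge2$ and $0\le\theta<2^d$ be integers. There is a circuit on the coordinates $y\in\F_2^d$ and $O(d^2)$ auxiliary coordinates, of depth $O(\log d)$ and with an even number of Hadamard gates, that maps every function $\psi$ independent of the auxiliary coordinates to $(-1)^{[y<\theta]}\psi$.
\end{lemma}

\begin{proof}
    Split $y$ and $\theta$ into high halves $y',\theta'$ and low halves $y'',\theta''$. Then
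    \[
        [y=\theta]=[y'=\theta'][y''=\theta''] \quad\text{and}\quad [y<\theta]=[y'<\theta']+[y'=\theta'][y''<\theta''].
    \]
    By recursion, $[y<\theta]$ has a formula of depth $D\le2\lceil\log_2d\rceil+1$, whose internal nodes are binary sums and products and whose leaves are variables or constants. Assign one auxiliary coordinate to each of its $O(d^2)$ nodes.

    If $\abs I\le2$ and $j\notin I$, then conjugating the sign gate on $I\cup\{j\}$ by $H_j$ gives the substitution $x_j\mapsto x_j+\prod_{i\in I}x_i$. Build a circuit $V$ as follows. First apply a Hadamard gate to each auxiliary coordinate, so that the image of $\psi$ is supported where they all vanish. Next, use substitutions to write the value of each leaf into its coordinate. Doubling the number of copies of each variable in every round, this takes depth $O(D)$. Finally evaluate the internal nodes level by level, again in depth $O(D)$.

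    On the support of $V\psi$, the root coordinate equals $[y<\theta]$. Moreover, $V$ contains no Hadamard gate on a coordinate of $y$, so it commutes with multiplication by any function of $y$. If $Z$ is the sign gate on the root, then $V^{-1}ZV$ is the required circuit. It contains each Hadamard gate of $V$ twice.
\end{proof}

We combine these circuits as in amplitude amplification \cite{BHMT02}.

\begin{proof}[Proof of \cref{thm:flat}]
    Let $d\ge2$, and let $\theta$ be the integer nearest to $(1-1/\sqrt2)2^{d-1}$. The function $\varphi(y)=(-1)^{[y<\theta]}$ on $\F_2^d$ has mean $\rho=1-2^{1-d}\theta$, so
    \[
        \sqrt2\rho=1+\delta, \quad\text{where } \abs\delta\le\sqrt2\cdot2^{-d}.
    \]
    On functions of $(y,x_{d+1})\in\F_2^{d+1}$, consider the operators
    \[
        A=\varphi(y)H_{d+1} \quad\text{and}\quad R\psi=2(\EE\psi)\one-\psi,
    \]
    where $\EE$ denotes the mean. We have $A^2=I$. The function $A\one$ takes values in $\{0,\pm\sqrt2\}$ and has mean $\mu=\rho/\sqrt2=(1+\delta)/2$. It follows that $ARA\one=2\mu A\one-\one$, and then that
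    \[
        ARARA\one=(4\mu^2-1)A\one-2\mu\one=(2\delta+\delta^2)A\one-(1+\delta)\one.
    \]
    Every value of this function is within $(3\sqrt2+1)\abs\delta\le2^{3-d}$ of $-1$.

    The operator $-R$ is the conjugate of multiplication by $(-1)^{[x<1]}$, for $x\in\F_2^{d+1}$, by $H_1\cdots H_{d+1}$. By \cref{lem:threshold}, both $A$ and $-R$ are implemented, on functions independent of the auxiliary coordinates, by circuits of width $O(d^2)$ and depth $O(\log d)$. The number of Hadamard gates is odd for $A$ and even for $-R$. It is therefore odd for $ARARA=A(-R)A(-R)A$.

    By \cref{prop:simulation}, there is an absolute constant $K\ge2$ with the following property. For every $d\ge2$, some Boolean function $g$ in an odd number of variables, at most $d^K$, satisfies $\bigl|\abs{\hat g}-1\bigr|\le2^{3-d}$. Multiplying $g$ by $(-1)^{xx'}$, for two new variables $x$ and $x'$, does not change the set of values of $\abs{\hat g}$. Given a large odd $n$, we may thus take $d=\lfloor n^{1/K}\rfloor$, and the theorem holds with $\gamma=1/(2K)$.
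\end{proof}

\section{\texorpdfstring{Upper bound when $n$ is large}{Upper bound when n is large}} \label{sec:main}

A nearly bent function $g$ may itself have a few large autocorrelations. The real-valued function $\hat g$, however, has no nonzero autocorrelation away from the origin. We round it to a Boolean function at random, and then repair the Walsh coefficients of low weight.

\begin{lemma} \label{lem:rounding}
    Fix an integer $t\ge0$, let $n$ be sufficiently large, and suppose that $2^{-n/2^{t+3}}\le\eta\le1/10$. If some Boolean function $g$ in $n$ variables satisfies $\max_u\abs{\hat g(u)}\le1+\eta$, then some $t$-resilient Boolean function $f$ in $n$ variables satisfies
    \[
        \Delta(f)\le n^{t+1}\sqrt\eta\,2^{n/2} \quad\text{and}\quad \max_u\abs{W_f(u)}\le\bigl(1+n^{t+1}\sqrt\eta\bigr)2^{n/2}.
    \]
\end{lemma}

\begin{proof}
    Set $N=2^n$, and let $B$ be the set of vectors of weight at most $t$. Since $\eta\ge N^{-1/8}$, we have $\abs B\le(n+1)^t\le\eta\sqrt N$. Let $g_0$ agree with $g$ outside $B$ and vanish on $B$, and set $h=(1-3\eta)\hat g_0$. Then
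    \[
        \abs h\le(1-3\eta)\bigl(1+\eta+\abs B/\sqrt N\bigr)\le1-\eta.
    \]
    As $\hat h=(1-3\eta)g_0$, the function $W_h$ vanishes on $B$, and $\abs{W_h}\le\sqrt N$ everywhere. The identity $\Delta_h(a)=\sum_u\hat h(u)^2(-1)^{u\cdot a}$ gives
    \begin{equation} \label{eq:h}
        \abs{\Delta_h(a)}\le\abs B \text{ for } a\ne0, \quad\text{and}\quad \sum_x\bigl(1-h(x)^2\bigr)\le7\eta N.
    \end{equation}

    Choose the values $f(x)\in\{\pm1\}$ independently, with $\EE f(x)=h(x)$, and set $\lambda=10\sqrt{n\eta N}$. By Bernstein's inequality, a sum of independent $\pm1$-valued variables with total variance at most $7\eta N$ deviates from its mean by more than $\lambda$ with probability at most
    \[
        2\exp\Bigl(-\frac{\lambda^2}{14\eta N+4\lambda/3}\Bigr)\le2e^{-5n}.
    \]
    By \eqref{eq:h}, this applies to each $W_f(u)$. It also applies to $\Delta_f(a)/2$ for $a\ne0$. Indeed, that is a sum of independent terms $f(x)f(x+a)$, one for each pair $\{x,x+a\}$, and the variance of such a term is
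    \[
        1-h(x)^2h(x+a)^2\le\bigl(1-h(x)^2\bigr)+\bigl(1-h(x+a)^2\bigr).
    \]
    Thus, with probability $1-o(1)$,
    \begin{equation} \label{eq:rounded}
        \max_u\abs{W_f(u)-W_h(u)}\le\lambda \quad\text{and}\quad \Delta(f)\le\abs B+2\lambda\le3\lambda.
    \end{equation}

    For $I\subseteq\{1,\dots,n\}$ with $\abs I\le t$, an \emph{$I$-cube} is a coset of the span of $\{e_i\colon i\in I\}$. It has \emph{type} $\sigma\in\{\pm1\}$ if $f(x)=\sigma\prod_{i\in I}(-1)^{1+x_i}$ at all of its points. The $I$-cubes are disjoint, and each has a given type with probability at least $(\eta/2)^{2^t}$. The number of $I$-cubes of a given type is therefore a sum of independent indicators with mean at least $2^{-t-2^t}N^{7/8}$. By Chebyshev's inequality and a union bound, with probability $1-o(1)$ there are at least $N^{3/4}$ cubes of each type for every $I$. Fix an $f$ that has this property and satisfies \eqref{eq:rounded}.

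    Let $S_I$ be the sum of $f(x)$ over all $x$ with $x_i=1$ for every $i\in I$. Identifying sets with their indicator vectors, we have
    \[
        S_I=2^{-\abs I}\sum_{J\subseteq I}(-1)^{\abs J}W_f(J).
    \]
    So $f$ is $t$-resilient if and only if $S_I=0$ for all $\abs I\le t$. Each such $S_I$ is an even integer, and $\abs{S_I}\le\lambda$ by \eqref{eq:rounded}. Negating $f$ on an $I$-cube of type $\sigma$ changes $S_I$ by $-2\sigma$. It changes $S_J$ by at most $2$ if $J\supseteq I$, and it leaves $S_J$ unchanged otherwise, by cancellation along a coordinate in $I\setminus J$.

    Process the sets $I$ in order of increasing size. When $I$ is reached, let $s_I$ be the current value of $\abs{S_I}$. Make $S_I$ vanish by negating $f$ on $s_I/2$ untouched $I$-cubes of the appropriate type. This does not disturb the sets already processed. Since $s_I\le\lambda+\sum_{J\subsetneq I}s_J$, induction gives $s_I\le2^{\abs I^2}\lambda$. The total number of values changed is thus at most
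    \[
        D=2^{t^2+t}\abs B\lambda\le N^{1/2+o(1)}.
    \]
    In particular, at least $N^{3/4}-D$ untouched $I$-cubes of each type are available at every step, which is enough.

    The resulting function is $t$-resilient. Its absolute indicator is at most $3\lambda+4D$, and its Walsh coefficients are at most $\sqrt N+\lambda+2D$ in absolute value. Finally, $3\lambda+4D=O_t(n^{t+1/2}\sqrt{\eta N})$, which is at most $n^{t+1}\sqrt{\eta N}$ for large $n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
    Apply \cref{lem:rounding} to the function from \cref{thm:flat}, with $\eta=2^{-n^\gamma}$. For $c=\gamma/2$ and large $n$, we have $n^{t+1}\sqrt\eta\le2^{-n^c}$.
\end{proof}

\section{\texorpdfstring{Lower bound for infinitely many $n$}{Lower bound for infinitely many n}} \label{sec:lower}

A small absolute indicator forces $\hat f$ to be close to $\pm1$ in mean square. We use this to construct a random odd integer whose second moment would be less than $1$.

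\begin{proof}[Proof of \cref{thm:lower}]
    For $j\ge0$, define positive integers $p$ and $q$ by $p+q\sqrt2=(3+2\sqrt2)^{2^j}$. Then $p^2-2q^2=1$, so $p$ is odd. Since squaring replaces $q$ by $2pq$, induction shows that $2^{j+1}$ divides $q$. Choose $k$ with $q^2<2^k\le2q^2$, and set $n=2k+2j+1$. From $2\sqrt2\,q<6^{2^j}$ we get $k<2^j\log_236-2$, and hence $n<11\cdot2^j$.

    Let $f$ be a balanced Boolean function in $n$ variables. For $u\ne0$, let $g(u)\in\{\pm1\}$ be the sign of $\hat f(u)$, chosen arbitrarily if $\hat f(u)=0$. Set $g(0)=0$ and $e=\hat f-g$, so that $e(0)=0$. The inequality $(\abs x-1)^2\le(x^2-1)^2$ and Parseval's identity give
    \begin{equation} \label{eq:moment}
        \sum_ue(u)^2\le\sum_u\bigl(\hat f(u)^2-1\bigr)^2=2^{-n}\sum_{a\ne0}\Delta_f(a)^2\le\Delta(f)^2.
    \end{equation}

    Choose a $k$-dimensional subspace $V$ and a point $x$ of $\F_2^n$ independently and uniformly at random, and set
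    \[
        X=\sum_{u\in V}g(u)(-1)^{u\cdot x}, \qquad Y=\sum_{y\in x+V^\perp}f(y), \qquad Z=\sum_{u\in V}e(u)(-1)^{u\cdot x}.
    \]
    Poisson summation gives $X+Z=2^{k-n/2}Y$, that is, $Y=2^j\sqrt2\,(X+Z)$. Each nonzero vector lies in $V$ with probability at most $2^{k-n}$. By orthogonality of characters and \eqref{eq:moment},
    \[
        \EE X^2=2^k-1 \quad\text{and}\quad \EE Z^2\le2^{k-n}\Delta(f)^2.
    \]

    The integer $X$ is a sum of $2^k-1$ signs, and so it is odd. As $2^{-j}q$ is even,
    \[
        T=pX-2^{-j}qY=(p-q\sqrt2)X-q\sqrt2\,Z
    \]
    is always an odd integer. Using the triangle inequality and $0<p-q\sqrt2<1/(2\sqrt2\,q)$, we obtain
    \[
        1\le\sqrt{\EE T^2}\le\frac{2^{k/2}}{2\sqrt2\,q}+\frac{q}{2^{k/2}}\cdot\frac{\Delta(f)}{2^j}\le\frac12+\frac{\Delta(f)}{2^j}.
    \]
    Therefore $\Delta(f)\ge2^{j-1}>n/22$. Since $n>2j$, these values of $n$ form an infinite set.
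\end{proof}

\section{Concluding remarks} \label{sec:remarks}

Together with the earlier counterexamples, \cref{thm:explicit} refutes \eqref{eq:zz} for every odd $n\ge9$ outside $\{13,17,19,23,25,27\}$. We expect it to fail in these six dimensions too.

Our results do not determine the order of magnitude of the least absolute indicator. The constant $c$ in \cref{thm:main} is effective but small, and we have not tried to optimize it. The only loss in the exponent comes from \cref{thm:flat}: by \cref{lem:rounding}, an exponentially small error there would give $\Delta(f)\le2^{(1/2-c')n}$ for some $c'>0$.

The lower bound seems further from the truth. Its proof needs an unusually good rational approximation to $2^j\sqrt2$ whose denominator has a prescribed size, and the Pell equation supplies one only for special $n$. We believe that much more holds.

\begin{conjecture}
    There is a constant $c>0$ such that, for every odd $n$, every balanced Boolean function $f$ in $n$ variables satisfies $\Delta(f)\ge2^{cn}$.
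\end{conjecture}

\end{document}
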